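\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, array}

\newcommand{\vf}{\varphi}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caU}{\mathcal{U}}

\newtheorem{theorem}[equation]{Theorem}
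\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Factorization of blocks of $\caO^\frp$]{Tensor factorization of the blocks of category $\caO^\frp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the classical Lie algebras, Xiao found the blocks of the parabolic category $\caO^\frp$ by factoring its set of simple modules. We prove that the blocks themselves factor. Each block is equivalent to a Deligne product of indecomposable categories $\caO^{\frp_s}_{\lambda^s}$, one for each nontrivial strongly connected component of a graph read off from a highest weight. The factors may have a different Lie type. In particular, every block is equivalent to the whole of some category $\caO^\frq_\eta$.
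\end{abstract}

\maketitle

\section{Introduction}

Let $\frp$ be a parabolic subalgebra of a complex reductive Lie algebra $\frg$. The category $\caO^\frp$ \cite{R} is the direct sum of subcategories $\caO^\frp_\lambda$ with a fixed generalized infinitesimal character. By a \emph{block} we always mean an indecomposable direct summand. The purpose of this paper is to identify the blocks, as categories, when $\frg$ is classical.

For integral $\lambda$, the category $\caO^\frp_\lambda$ is a block if $\frp$ is a Borel subalgebra or $\lambda$ is regular \cite{H}, and also in type $A$ \cite{Br}. In the other types it can split. The splitting was computed by Platt \cite{P} for $F_4$ and $G_2$, by Hu, Xiao and Zhang \cite{HXZ} for type $E$, and by Xiao \cite{X} for the classical types. The main theorem of \cite{X} writes the \emph{set} of simple modules of $\caO^\frp_\lambda$ as a product of the corresponding sets for smaller, ``pseudo-indecomposable'' categories, each having one or two blocks. The bijection respects the partition into blocks, but it does not describe the modules in a block or the maps between them. The closest earlier result on that question is due to Enright and Shelton \cite{ES}. For classical Hermitian symmetric pairs, they identify a singular category with one regular category of smaller rank or with a sum of two.

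Here we treat every parabolic subalgebra. By a theorem of Soergel, it is enough to consider $\frg=\frgl_n$, $\frsp_{2n}$ or $\frso_{2n}$ (types $A$, $C$, $D$) and weights with integer coordinates, positive in type $A$. Let $M(\lambda)$ be the generalized Verma module of highest weight $\lambda-\rho$ and $L(\lambda)$ its simple quotient. Up to a diagram automorphism, the Levi subalgebra is $\frgl_{c_m}\oplus\dots\oplus\frgl_{c_1}$, followed in types $C$ and $D$ by $\frsp_{2c_0}$ or $\frso_{2c_0}$. It divides $\lambda$ into segments numbered $m,\dots,1,0$.

Following \cite{X}, we form a table. The cell in column $i$ and row $j$ holds the entries of segment $i$ with absolute value $j$. Column $0$ and row $0$ are the \emph{axes}. In type $A$ a cell has room for one entry. In types $C$ and $D$ it has room for two off the axes and for one on an axis, except that the corner has no room in type $C$. Draw an arrow from column $i$ to row $j$ if their cell is not empty, and from row $j$ to column $i$ if it is not full. A \emph{component} is a strongly connected component of this graph with more than one vertex.

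The part of the table inside a component $X_s$ is the table of a weight $\lambda^s$ for a pair $\frg_s\supset\frp_s$. The type of $\frg_s$ is given by the following rule: \emph{start from the type of $\frg$, and exchange $C$ with $D$ once for each axis which is not in $X_s$ and is full along $X_s$.}

\bigskip
\noindent{\bf Main Theorem} (Theorem \ref{main}) Let $X_1,\dots,X_k$ be the components attached to $\lambda$.
\begin{itemize}
\item[(1)] Each category $\caO^{\frp_s}_{\lambda^s}$ is indecomposable.
\item[(2)] The block of $\caO^\frp$ containing $L(\lambda)$ is equivalent to
\[
\caO^{\frp_1}_{\lambda^1}\boxtimes\dots\boxtimes\caO^{\frp_k}_{\lambda^k}.
\]
The equivalence takes $L(\nu)$ to $\boxtimes_sL(\nu^s)$ and $M(\nu)$ to $\boxtimes_sM(\nu^s)$, where the table of $\nu^s$ is the part of the table of $\nu$ inside $X_s$.
\end{itemize}
\bigskip

This strengthens the main theorem of \cite{X} in three respects. The bijection is replaced by an equivalence of highest weight categories (see Remark \ref{compare}). The factorization is finer, since pseudo-indecomposable categories can factor further. Finally, all the factors are indecomposable, so every block is equivalent to an entire category $\caO^\frq_\eta$ (Corollary \ref{whole}). It follows that decomposition numbers and Kazhdan--Lusztig polynomials factor as well. The classification in \cite{X} is not used, and we obtain a new count of the blocks (Theorem \ref{count}). Exceptional types are not considered.

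The following examples show these features. Columns are displayed in decreasing order.

\begin{example}\label{ex1}
Let $\frg=\frsp_8$, with Levi subalgebra $\frgl_3\oplus\frgl_1$, and
\[
\lambda=(2,1,-1\mid 1),\qquad
\begin{array}{|c|c|}\hline 2&\\ \hline \pm1&1\\ \hline\end{array}\ .
\]
This category is pseudo-indecomposable, so it is not factored in \cite{X}. There are two components, each consisting of the two lines through a diagonal cell, and both have type $C$. Hence $\caO^\frp_\lambda$ is equivalent to the principal block of $\caO$ for $\frsl_2\oplus\frsl_2$.
\end{example}

\begin{example}
Let $\frg=\frsp_{12}$, with Levi subalgebra $\frgl_3\oplus\frgl_3$, and
\[
\lambda=(2,1,0\mid 2,1,0),\qquad
\begin{array}{|c|c|}\hline 2&2\\ \hline 1&1\\ \hline 0&0\\ \hline\end{array}\ .
\]
There is one component, and row $0$ is full along it. The category has two blocks. They are equivalent to the categories $\caO^\frq_\eta$ for $\frso_8$ with $\eta=(2,1\mid2,1)$ and $\eta=(2,1\mid 2,-1)$. These have $10$ and $8$ simple modules.
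\end{example}

\begin{example}
Let $\frg=\frso_{18}$, with Levi subalgebra $\frgl_5\oplus\frgl_1\oplus\frso_6$, and
\[
\lambda=(3,2,1,0,-1\mid1\mid2,1,0),\qquad
\begin{array}{|c|c|c|}\hline 3&&\\ \hline 2&&2\\ \hline \pm1&1&1\\ \hline 0&&0\\ \hline\end{array}\ .
\]
One component consists of columns $2,0$ and rows $3,2$, the other of column $1$ and row $1$. One axis is full along each. The category is a single block, equivalent to $\caO^{\frp_1}_{(3,2\mid2)}(\frsp_6)\boxtimes\caO_{(1)}(\frsp_2)$.
\end{example}

The tables, and the use of Jantzen coefficients to link simple modules, come from \cite{X}. Our interchanges are a signed form of those of Ryser \cite{Ry}. Lemma \ref{renumber} is an analogue of the equivalences of Scopes \cite{Sc}. The combination of parabolic induction and Koszul duality in Lemma \ref{delete} was used by Ryom-Hansen \cite{RH}; see also \cite{CM}. In type $A$, the uniqueness theorem of Losev and Webster \cite{LW} is another source of equivalences of this kind, and our main concern is with the other types. The functors $\theta_a$ below are those of the categorical actions in \cite{EhS, BSW, GRSW}; only their elementary properties are needed.

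Two further arguments carry the proof. To exchange $C$ and $D$, we interpolate in the dimension of an orthogonal space, an idea of Deligne \cite{D} which Etingof \cite{E} applied to $\caO^\frp$, and then compare even and odd dimensions. To obtain tensor products, we show that the category is a family of copies of one factor over the center of the other, and that this family is trivial.

Section 2 fixes notation. Section 3 proves part (1) of the Main Theorem. Sections 4 and 5 show how to remove lines from a table. The factorization is proved in Section 6, and its consequences are collected in Section 7.

\section{Notations and definitions}

\subsection{General notations}
Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots of $(\frg,\frh)$, and $W$ the Weyl group. A subset $I\subset\Delta$ determines $\frp=\frp_I$, $\Phi_I$, $W_I$ and
\[
\Lambda_I^+=\{\lambda\in\frh^*\mid\langle\lambda,\alpha^\vee\rangle\in\bbZ^{>0}\ \mbox{for}\ \alpha\in I\}.
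\]
We call the modules $M(\lambda)$, $\lambda\in\Lambda_I^+$, \emph{standard}. For $\frgl_n$ we take $\rho=(n-1,\dots,0)$. Let $\Xi(\lambda)$ be the alternating sum, over $w\in W_I$, of the characters of the ordinary Verma modules of highest weights $w\lambda-\rho$. It equals $\ch M(\lambda)$ for $\lambda\in\Lambda_I^+$ and vanishes for $\Phi_I$-singular $\lambda$.

Equivalences are linear over the ground field. The Deligne product $\boxtimes$ of the module categories of two finite dimensional algebras is the module category of their tensor product. The empty product is the category of finite dimensional vector spaces. We use the following known facts.

\begin{itemize}
\item[(F1)] $\caO^\frp_\lambda$ is a highest weight category with a duality fixing the simple modules. Projective modules are determined by their standard multiplicities, and BGG reciprocity holds \cite[Ch.~9]{H}. In the presence of such a duality the highest weight structure is unique \cite{C}. So all equivalences below preserve standard modules.

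\item[(F2)] Let $W_{[\lambda]}$ be the integral Weyl group of $\lambda\in\Lambda_I^+$ and $\overline\lambda$ the dominant element of $W_{[\lambda]}\lambda$. The modules $L(w\overline\lambda)\in\caO^\frp$ with $w\in W_{[\lambda]}$ are the simple objects of a direct summand. Up to an equivalence respecting $w$, this summand depends only on the Coxeter system $W_{[\lambda]}$, its subgroup $W_I$ and the stabilizer of $\overline\lambda$. This is \cite[Theorem 11]{So}, restricted to Serre subcategories.

\item[(F3)] Consider a composite of translation functors between dominant integral weights with the same stabilizer, beginning and ending at $\lambda$. It is isomorphic to the identity on the category of all $\frg$-modules with that generalized infinitesimal character \cite[3.3, 4.1]{BG}.

\item[(F4)] For integral $\lambda\in\Lambda_I^+$, the sum of $\Xi(s_\beta\lambda)$ over the roots $\beta\in\Phi^+\backslash\Phi_I$ with $\langle\lambda,\beta\rangle>0$ is a sum of characters of submodules of $M(\lambda)$ (\cite{J}; see \cite[\S3.1]{X}).

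\item[(F5)] Let $R$ be a power series ring over $\bbC$. Let $\tau$ be a weight orthogonal to $\Phi_I$, with coefficients in the maximal ideal of $R$. Shifting all weights by $\tau$ gives the deformed category $\caO^\frp_R$. It decomposes according to infinitesimal characters modulo the maximal ideal, and its weight spaces are finitely generated over $R$. Projective modules of $\caO^\frp$ lift to projective modules with the same standard multiplicities, and these stay projective under base change. Their $\Hom$ spaces are free of finite rank over $R$ and commute with base change \cite[\S2]{St}.
\end{itemize}

\subsection{Labels and tables}
Let $\frg$ be $\frgl_n$, $\frsp_{2n}$ or $\frso_{2n}$, with $n\geq1$ and $\frh^*=\bbC^n$. By (F2), the next definition covers all integral weights, including those of $\frso_{2n+1}$.

\begin{definition}
A \emph{label} $x$ is a $W$-orbit of pairs $(\mu,\lambda)\in\bbZ^n\times\bbZ^n$ with trivial stabilizer. In type $A$ we require positive coordinates. There is a unique representative with $\mu$ dominant and $\lambda\in\Lambda_I^+$, where $I$ is the set of simple roots orthogonal to $\mu$. We put $L(x)=L(\lambda)$, $M(x)=M(\lambda)$ and $\caO(x)=\caO^{\frp_I}_\lambda$. The block of $L(x)$ in $\caO(x)$ is $\caB(x)$.
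\end{definition}

The pairs $(\mu_l,\lambda_l)$ are the \emph{points} of $x$. In types $C$ and $D$ a point is identified with its negative. The points are distinct, and their set $T(x)$ is the \emph{table} of $x$. A point $(i,j)$ lies in \emph{column} $|i|$ and \emph{row} $|j|$. Rows and columns are \emph{lines}. Lines of positive index are \emph{ordinary}; the two \emph{axes}, of index $0$, exist only in types $C$ and $D$.

Let $n_{ij}$ be the number of points in the cell in column $i$ and row $j$. The \emph{capacity} $\kappa_{ij}$ of the cell is $1$ in type $A$. In types $C$ and $D$ it is $2$ if $ij\neq0$ and $1$ otherwise, except that $\kappa_{00}=0$ in type $C$. The cell is \emph{full} if $n_{ij}=\kappa_{ij}$, and \emph{odd} if $(n_{ij},\kappa_{ij})=(1,2)$. A table amounts to numbers $0\leq n_{ij}\leq\kappa_{ij}$ and a sign in each odd cell.

The table determines the label, unless the type is $D$ and $n_{00}=0$. In that case there are two labels. They are exchanged by the diagram automorphism $\vf$, which negates $\mu_n$ and $\lambda_n$ and gives an equivalence $\caO(x)\simeq\caO(\vf x)$.

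The \emph{system} $\Sigma$ of $x$ consists of its type and its line sums $c_i=\sum_jn_{ij}$ and $r_j=\sum_in_{ij}$. Let $\caC(\Sigma)$ be the direct sum of the categories $\caO(x)$, one for each pair of orbits $(W\mu,W\lambda)$ occurring in $\Sigma$. Its simple objects are indexed by all labels of $\Sigma$. There is only one summand, unless the type is $D$ and an axis is empty.

\subsection{Cuts and components}
The graph $\Gamma$ of a table has all lines as vertices. It has an arrow from column $i$ to row $j$ if $n_{ij}>0$, and one from row $j$ to column $i$ if $n_{ij}<\kappa_{ij}$. Only odd cells carry both. A \emph{component} is a strongly connected component with more than one vertex. A line in no component is \emph{frozen}. A cell is \emph{inside} a set of lines if both its lines belong to the set.

A \emph{cut} is a partition of the lines into two \emph{sides} $Y^-$, $Y^+$ with no arrow from $Y^+$ to $Y^-$. Equivalently, columns of $Y^-$ meet rows of $Y^+$ in full cells, and columns of $Y^+$ meet rows of $Y^-$ in empty cells. We may and do put the empty ordinary columns in $Y^+$ and the empty ordinary rows in $Y^-$. With this convention, a cut remains a cut when some ordinary lines are emptied.

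\begin{lemma}\label{cuts}
\begin{itemize}
\item[(1)] Cuts and components depend only on $\Sigma$.
\item[(2)] A cell inside no component is full in all tables of $\Sigma$ or empty in all of them. Thus the tables of $\Sigma$ arise from any one of them by refilling the components independently, keeping the line sums.
\item[(3)] A component contains a nonempty ordinary column and a nonempty ordinary row.
\item[(4)] In type $D$, if both axes lie in one component, then some table of $\Sigma$ has $n_{00}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i$ run over columns and $j$ over rows. For any partition of the lines,
\begin{equation}\label{cuteq}
\sum_{i\in Y^-}c_i-\sum_{j\in Y^-}r_j=\sum_{i\in Y^-,\,j\in Y^+}n_{ij}-\sum_{i\in Y^+,\,j\in Y^-}n_{ij}\leq\sum_{i\in Y^-,\,j\in Y^+}\kappa_{ij},
\end{equation}
with equality exactly when there is no arrow from $Y^+$ to $Y^-$. Two distinct lines lie in a common component if and only if no such partition separates them. This gives (1) and (2). A simple directed cycle either comes from an odd cell or passes through at least two columns and two rows, which gives (3). For (4), suppose that the corner is empty and take a simple cycle through its arrow. Remove a point wherever the cycle passes from a column to a row, and add one in each of its other cells.
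\end{proof}

\begin{definition}\label{restrict}
Let $Y$ be a component, or a side of a cut containing a component. An axis outside $Y$ meets the ordinary lines of $Y$ in cells which are all full or all empty. In the first case it is \emph{full along} $Y$. Let $x_Y$ be a label whose table consists of the points of $x$ inside $Y$. Its type is that of $x$, with $C$ and $D$ exchanged once for each axis full along $Y$. In type $D$ it is defined up to $\vf$.

We write $\caB(x)\approx\boxtimes_s\caB(x_{Y_s})$ if there is an equivalence taking every $L(y)\in\caB(x)$ to $\boxtimes_sL(y_{Y_s})$, for suitable choices of the labels $y_{Y_s}$.
\end{definition}

If $Y$ is a side, the components of $x_Y$ are the components $X\subset Y$ of $x$, and
\begin{equation}\label{trans}
(x_Y)_X=x_X.
\end{equation}
Indeed, an axis outside $Y$ is empty in $x_Y$, and in $x$ it is full along $Y$ exactly when it is full along $X$.

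\subsection{Koszul duality}\label{koszul}
For $x=(\mu,\lambda)$ put $x^\dagger=(\lambda,-\mu)$. In type $A$, add a large constant to the coordinates of $-\mu$. This operation exchanges rows with columns and reverses all arrows. By \cite[Theorem 1.1, Remark 3.8]{B}, the endomorphism algebra of a minimal projective generator of $\caO(x)$ is Koszul and is isomorphic to $\bigoplus_{y,y'}\Ext^\bullet(L(y^\dagger),L(y'^\dagger))$. Here $y,y'$ run over the labels of $\caO(x)$, and the idempotent of $y$ goes to that of $y^\dagger$. Hence an equivalence $\caB(x^\dagger)\simeq\caB(x_1^\dagger)$ gives an equivalence $\caB(x)\simeq\caB(x_1)$, with the corresponding effect on labels.

The same holds for equivalences $\caB(x^\dagger)\simeq\caB(x_1^\dagger)\boxtimes\caB(x_2^\dagger)$. To see this, we must remove the sign in the K\"unneth formula. Simple modules have parities $\pi$ such that $\Ext^d(L,L')=0$ unless $d\equiv\pi(L)+\pi(L')\pmod 2$. For $d=1$ this follows from \cite[Theorem 3.11.4]{BGS}, and Koszulity gives the rest. Let $a$ be homogeneous and fixed by right multiplication by the idempotent of $L$. Then $a\otimes b\mapsto(-1)^{\pi(L)\deg b}a\otimes b$ identifies the signed tensor product of two $\Ext$ algebras with the ordinary one.

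\section{Jantzen coefficients and reduced systems}

A system is \emph{reduced} if all its nonempty lines lie in one component. For every component $X$, the system of $x_X$ is reduced. In this section we show that reduced systems give indecomposable categories.

\subsection{Interchanges}

\begin{lemma}\label{unique}
Let $\lambda\neq\nu$ be integral weights in $\Lambda_I^+$. If exactly one reflection takes $\lambda$ into $W_I\nu$, then $L(\lambda)$ and $L(\nu)$ lie in the same block.
\end{lemma}

\begin{proof}
Write $\nu=ws_\beta\lambda$ with $w\in W_I$ and $\beta\in\Phi^+\backslash\Phi_I$. Then $s_{w\beta}$ is the only reflection taking $\nu$ into $W_I\lambda$. Moreover $w\beta\in\Phi^+\backslash\Phi_I$ and $\langle\nu,w\beta\rangle=-\langle\lambda,\beta\rangle$. So we may assume $\langle\lambda,\beta\rangle>0$. Then $\ch M(\nu)$ has coefficient $\pm1$ in the sum in (F4). That sum lies in the span of the standard characters of the block of $L(\lambda)$.
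\end{proof}

For tables of $\Sigma$, write $T\sim T'$ if some block contains labels with these tables. Since $\vf$ permutes the blocks, this is an equivalence relation.

Suppose $(i,j)$ and $(i',j')$ represent distinct points of $T$, where signs are allowed in types $C$ and $D$. Suppose $(i,j')$ and $(i',j)$ are not in $T$ and lie in cells of positive capacity. Replacing the first two points by the last two is an \emph{interchange}. For a cell $c$, the \emph{flip} $f_c$ changes the sign in $c$ if $c$ is odd, and does nothing otherwise.

\begin{lemma}\label{inter}
\begin{itemize}
\item[(1)] If $T'$ arises from $T$ by an interchange, then $T\sim T'$. In particular, $T\sim f_cf_dT$ for odd cells $c,d$ on a common line.
\item[(2)] In type $C$ with both axes empty, $T\sim f_cT$ for every $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Exchanging $T$ and $T'$ if necessary, assume that neither old point is $(0,0)$. A reflection producing $T'$ must move the positions $l,l'$ of both old points, so it is $s_{e_l\pm e_{l'}}$. In type $A$ there is only one candidate. Otherwise the two candidates produce the pairs $(i,j'),(i',j)$ and $(i,-j'),(i',-j)$. As $i\neq i'$ and $j\neq j'$, these pairs agree only if $ij'=i'j=0$, which would make an old point zero. So Lemma \ref{unique} applies. A double flip on one line is an interchange with $i'=-i$ or $j'=-j$.

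(2) Let $c$ be odd. One reflection $s_{2e_l}$ produces $f_cT$. A reflection $s_{e_l\pm e_{l'}}$ which changes the table replaces points $(i,j),(i',j')$ by $(i,j'),(i',j)$, with $i\neq i'$ and $j\neq j'$. No coordinate is zero, so neither old point survives, and the result is not $f_cT$. Apply Lemma \ref{unique}.
\end{proof}

\begin{lemma}\label{cycle}
Let $\gamma$ be a simple directed cycle of length at least $4$ in the graph of $T$, whose cells are not all odd. There is a table $T'\sim T$, obtained by removing a point wherever $\gamma$ passes from a column to a row and adding a point in its other cells, such that
\begin{equation}\label{cycleeq}
f_cf_dfT\sim f_cf_dfT'
\end{equation}
for all cells $c,d$ of $\gamma$ and every product $f$ of flips of cells not on $\gamma$.
\end{lemma}

\begin{proof}
We give signs to the vertices of $\gamma$, obtaining a cyclic sequence $i_1,j_1,\dots,i_k,j_k$ with $(i_s,j_s)\in T$ and $(i_{s+1},j_s)\notin T$. This is possible because an odd cell prescribes the relative sign of its two vertices, while any other cell imposes no condition. Let $T'$ arise by replacing the points $(i_s,j_s)$ by the points $(i_{s+1},j_s)$.

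We show by induction on $k$ that this is a composite of interchanges. The case $k=2$ is clear. For $k>2$, number the cycle so that $(i_1,j_2)\neq(0,0)$. If $(i_1,j_2)\notin T$, first interchange $(i_1,j_1),(i_2,j_2)$ and then use the shorter cycle $i_1,j_2,i_3,\dots,j_k$. If $(i_1,j_2)\in T$, do these two steps in the opposite order. Thus $T\sim T'$.

Now negate the vertices on one of the two arcs between $c$ and $d$. The new signed cycle is admissible for $f_cf_dfT$ and transforms it into $f_cf_dfT'$.
\end{proof}

\subsection{Blocks of reduced systems}

\begin{prop}\label{reduced}
If the system of $x$ is reduced, then $\caO(x)$ is indecomposable.
\end{prop}

\begin{proof}
\emph{Step 1.} Fix a table $T^*$ of the system with as many odd cells as possible, and let $n^*_{ij}$ be its numbers. We claim that each $T$ is equivalent to a table with these numbers. If $n\neq n^*$, consider the arrows from column to row where $n_{ij}>n^*_{ij}$, and from row to column where $n_{ij}<n^*_{ij}$. They belong to the graph of $T$. Since the line sums agree, they contain a simple cycle $\gamma$ of length at least $4$. If all its cells were odd in $T$, changing $T^*$ to agree with $T$ on $\gamma$ would increase the number of odd cells. So Lemma \ref{cycle} applies, and it decreases $\sum|n_{ij}-n^*_{ij}|$. This proves the claim, and settles type $A$.

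\emph{Step 2.} We show that $T\sim f_cf_{c'}T$ for any two odd cells. Let $c$ have column $i$ and row $j$, and $c'$ column $i'$ and row $j'$. By Lemma \ref{inter}, we may assume that these four lines are distinct and that the other two cells of the rectangle are not odd. If a cycle as in Lemma \ref{cycle} contains both $c$ and $c'$, we are done: these cells are not odd in $T'$, so \eqref{cycleeq} gives $f_cf_{c'}T\sim T'\sim T$. The rectangle itself is such a cycle if its other two cells are both full or both empty.

Otherwise, after exchanging $c$ and $c'$ if necessary, the arrows of both those cells lead from $\{i,j\}$ to $\{i',j'\}$. Take a shortest path from $\{i',j'\}$ to $\{i,j\}$. Continue it through $c$, and then through a cell $d$ of the rectangle back to $\{i',j'\}$. If the path has not closed up, close it through $c'$ and conclude as above. If it has, we get a cycle containing $c,d$ but not $c'$. In $T'$ the cell $c$ is not odd, while $d$ and $c'$ are odd and share a line. Hence
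\[
f_cf_{c'}T=f_cf_df_{c'}T\sim f_cf_df_{c'}T'=f_df_{c'}T'\sim T'\sim T.
\]

\emph{Step 3.} Suppose an axis is nonempty. We show that $T\sim f_cT$ for all $c$. The axis lies on a cycle $\gamma$ as in Lemma \ref{cycle}. Taking $d$ on the axis in \eqref{cycleeq}, we get $f_cT\sim f_cT'$ for every cell $c$, on $\gamma$ or not. The cycle contains a cell $e$ of capacity $2$, which is odd in exactly one of $T,T'$. So $f_e$ fixes the other table, and $T,T',f_eT,f_eT'$ are all equivalent. By Step 2, the one of $T,T'$ in which $e$ is odd is equivalent to all its flips. Therefore $f_cT\sim T$.

\emph{Step 4.} In type $C$, all tables are now equivalent, using Lemma \ref{inter}(2) if the axes are empty. Consider type $D$. If an axis is empty, the labels of $\caO(x)$ are determined by their tables. If only one is empty, Steps 1 and 3 finish the proof. If both are, the sign of $\prod\mu_l\lambda_l$ is constant on $\caO(x)$, so Steps 1 and 2 suffice. If neither is empty, all tables are equivalent, and by Lemma \ref{cuts}(4) one of them has a unique label. Every block contains that label.
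\end{proof}

\section{Frozen lines}

\subsection{Parabolic induction}\label{indsec}
Let $\mu$ be dominant with nonnegative coordinates, which can always be arranged using $\vf$. For $h\geq0$, let $\frq=\frm\oplus\frv\supset\frp$ be the parabolic subalgebra with Levi factor
\[
\frm=\fra\oplus\frg',\qquad\fra=\bigoplus_{i>h}\frgl_{c_i}.
\]
Here $\frg'$ has the type of $\frg$ and corresponds to the columns $i\leq h$. Define $z\in\frh$ by $\lambda(z)=\sum_{\mu_l>h}\mu_l\lambda_l$. It is central in $\frm$ and has positive eigenvalues on $\frv$. For a finite dimensional simple $\fra$-module $F$ and a module $N$ in the parabolic category of $\frg'$, put
\[
\Ind N=\caU(\frg)\otimes_{\caU(\frq)}(F\otimes N).
\]
For a $\frg$-module $Q$, let $Q_F$ be the eigenspace of $z$ for the scalar by which $z$ acts on $F$.

\begin{lemma}\label{ind}
\begin{itemize}
\item[(1)] $\Ind$ is exact and fully faithful, and preserves standard modules.
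\item[(2)] A module $Q\in\caO^\frp$ filtered by modules in the image of $\Ind$ is isomorphic to some $\Ind N$. If $Q$ is projective, so is $N$.
\item[(3)] Suppose the scalar of $z$ on $F$ is its largest eigenvalue on a direct summand $\caC$ of $\caO^\frp$. Then $\Hom(\Ind N,Q)=\Hom_\frm(F\otimes N,Q_F)$ for $Q\in\caC$. In particular, if $N$ is projective and $\Ind N\in\caC$, then $\Ind N$ is projective. The same holds over $R$ when $\tau(z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Q_F$ is the top eigenspace, it is killed by $\frv$, and Frobenius reciprocity gives the formula in (3). Since $(\Ind N)_F=F\otimes N$, we also get (1). In (2), $Q_F$ has the form $F\otimes N$, and $\Ind N\to Q$ is bijective by induction on the filtration. An exact fully faithful functor reflects projectivity.
\end{proof}

\subsection{Moving and deleting lines}

\begin{lemma}\label{renumber}
Renumber the ordinary rows, keeping the order within each component and keeping all signs. If this takes $x$ to $x'$ and $\Sigma$ to $\Sigma'$, there is an equivalence $\caC(\Sigma)\simeq\caC(\Sigma')$ with $L(x)\mapsto L(x')$ for all $x$. The same holds for columns.
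\end{lemma}

\begin{proof}
By \S\ref{koszul} it suffices to treat rows, and we need only exchange rows $j$, $j+1$ which are not in a common component. Put $T^j=\{i\in\bbZ\mid(i,j)\in T\}$. An element of $T^j\backslash T^{j+1}$ gives a path from row $j+1$ to row $j$, and vice versa. So one of these two sets contains the other, for every table $T$ of $\Sigma$. By symmetry assume $d=r_j-r_{j+1}\geq0$, so that $T^{j+1}\subset T^j$.

Let $V$ be the natural module, or its sum with its dual in type $A$. Let $G$ be tensoring with $\bigwedge^dV$, followed by projection to $\caC(\Sigma')$. Then $\ch GM(\lambda)$ is a sum of terms $\Xi(\lambda+\eta)$, where $\eta$ is a weight of $\bigwedge^dV$. The sum of the absolute values of the coordinates must increase by $d$. So $\eta$ has multiplicity one and raises exactly $d$ absolute values by one. The row sums force all of them to go from $j$ to $j+1$. The result is $\Phi_I$-regular only if the moved points are those of $T^j\backslash T^{j+1}$. Hence $GM(x)=M(x')$. In the same way the biadjoint functor $G'$ takes $M(x')$ to $M(x)$.

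The exact functors $G,G'$ thus induce inverse maps of Grothendieck groups. On simple modules the unit and counit are then nonzero maps between simple modules. By induction on length they are always isomorphisms.
\end{proof}

\begin{lemma}\label{delete}
Consider a frozen ordinary line which does not contain all points, and fix representatives of its points. Let $\Sigma'$ arise by emptying this line. Each label $x$ of $\Sigma$ is obtained by adjoining these representatives to a unique label $x'$ of $\Sigma'$. There is an equivalence $\caC(\Sigma')\simeq\caC(\Sigma)$ with $L(x')\mapsto L(x)$.
\end{lemma}

\begin{proof}
The assertion on labels follows from Lemma \ref{cuts}(2). Other representatives change the bijection at most by $\vf$. By \S\ref{koszul} and Lemma \ref{renumber}, we may assume that the line is the nonempty column of largest index $h+1$. Using $\vf$, it suffices to treat the summands with $\mu\geq0$. All highest weights have the same first segment, which defines $F$. By Lemma \ref{ind}, the functor $\Ind$ is exact and fully faithful, preserves projectives, and reaches every standard module. So it takes a projective generator to a projective generator, and is an equivalence.
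\end{proof}

We also use this lemma to insert rows. Given a cut, add an ordinary row which is full in the columns of $Y^-$ and empty in those of $Y^+$. It can be placed on either side, so it is frozen.

\section{Full axes}

In this section we show that deleting a full axis exchanges the types $C$ and $D$. The first two subsections will be used again in Section 6.

\subsection{Projective generators}
Let $V$ be as in the proof of Lemma \ref{renumber}. Normalize the Casimir element $\Omega$ to act on $M(\lambda)$ by $\sum\lambda_l^2$. Let $\theta_aN$ be the generalized $a$-eigenspace of
\[
\xi=\tfrac12(\Omega_{N\otimes V}-\Omega_N\otimes1)\in\End(N\otimes V).
\]
The standard factors of $\theta_aM(\lambda)$ are the $M(\lambda\pm e_l)$ with $\lambda\pm e_l\in\Lambda_I^+$ and $\pm\lambda_l+\frac12=a$. On $\caC(\Sigma)$, therefore, $\theta_a$ tensors with $V$ and projects to the row sums in which one unit has moved from row $|a-\frac12|$ to row $|a+\frac12|$. This description defines $\theta_a$ over $R$ as well. The functor is exact and biadjoint to $\theta_{-a}$.

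Fix $p\geq1$. Call a row, or a coordinate, \emph{inner} if its index, or absolute value, is at most $p$, and \emph{outer} otherwise. A \emph{word} is a composite $\theta$ of functors $\theta_a$ with $a\in\frac12+\bbZ$ and $|a|<p$; in type $A$ we also require $|a|>1$. Words move only inner coordinates and keep them inner.

\begin{lemma}\label{span}
Fix a dominant $\mu\geq0$. Let $\Lambda_p$ be the set of weights $\nu\in\Lambda_I^+$ of labels $(\mu,\nu)$ with only inner coordinates. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $k:=n\leq p$;
\item[(ii)] $k:=n-c_0\leq p$, and column $0$ is full in every inner row.
\end{itemize}
Let $\nu^0\in\Lambda_p$ begin with $(p,p-1,\dots,p-k+1)$. Then the modules $\theta M(\nu^0)$, for all words $\theta$, are projective. Their classes span $\bigoplus_{\nu\in\Lambda_p}\bbC[M(\nu)]$.
\end{lemma}

\begin{proof}
Among the weights of its category, $\nu^0$ maximizes $\langle\cdot,\mu\rangle$. So $M(\nu^0)$ is projective by Lemma \ref{ind}(3) with $h=0$, and words preserve projectives.

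In types $C$ and $D$, let $E$ have basis $v_j$, $|j|\leq p$. Send $v_{\nu_1}\otimes\dots\otimes v_{\nu_k}\in E^{\otimes k}$ to $\Xi(\nu)$, where in case (ii) we append the full column $0$ to $\nu$. This map is onto the stated space. It intertwines $\theta_a$ with the Lie algebra action of the matrix $E_{a+1/2,\,a-1/2}+E_{-a-1/2,\,-a+1/2}$. The span of the vectors obtained from $v_p\otimes\dots\otimes v_{p-k+1}$ by words is stable under these matrices and under the matrices $E_{jj}+E_{-j,-j}$. Together they generate $\frgl(E^+)\oplus\frgl(E^-)$, where $E^\pm$ are the eigenspaces of $v_j\mapsto v_{-j}$. The span is therefore stable under $g^{\otimes k}$ for $g\in GL(E^+)\times GL(E^-)$, and by density for $g\in\End E^+\times\End E^-$. Such a $g$ can take arbitrary values on $v_1,\dots,v_p$. So the span is $E^{\otimes k}$. In type $A$, use $E=\bbC^p$ and $\frgl(E)$.
\end{proof}

If the classes of some projective modules span the Grothendieck group of a summand, their sum is a projective generator of it. So Lemma \ref{span} provides generators indexed by finite sets $\Theta$ of words.

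\subsection{Families of algebras}
A \emph{marked algebra} is an algebra with distinguished idempotents $e_\theta$, $\theta\in\Theta$. Isomorphisms are required to preserve them. Our example is
\[
H(N)=\End\Big(\bigoplus_{\theta\in\Theta}\theta N\Big).
\]
A basis of a $d$-dimensional marked algebra gives a point of an affine space, consisting of the structure constants and the coordinates of the $e_\theta$. Isomorphism classes are $GL_d$-orbits, so they are locally closed.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(1)] In a family of marked algebras given by rational functions of one variable $t$, at most one isomorphism class occurs for infinitely many $t$.
\item[(2)] Let $Z$ be a complete noetherian local $\bbC$-algebra with residue field $\bbC$. Let $\chi_u:Z\to\bbK$ be $\bbC$-algebra maps to a field, with zero common kernel. Let $H$ be a marked $Z$-algebra, free of finite rank, and put $H_0=H\otimes_Z\bbC$. If $H\otimes_{\chi_u}\bbK\simeq H_0\otimes_\bbC\bbK$ for all $u$, then $H\simeq Z\otimes_\bbC H_0$.
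\end{itemize}
\end{lemma}

\begin{proof}
An infinite locally closed subset of the line is cofinite, which proves (1). For (2), a basis of $H$ gives a morphism $f$ from $\operatorname{Spec}Z$ to the affine space. Let $O$ be the orbit of $H_0$. A polynomial vanishing on $O$ pulls back to an element killed by every $\chi_u$, hence to zero. So $f$ factors through $\overline O$. The closed point goes into the open subset $O$, so $f$ factors through $O$. The orbit map $GL_d\to O$ is smooth and surjective, and $Z$ is complete. Hence $f$ lifts to an element of $GL_d(Z)$, which is the required change of basis.
\end{proof}

\subsection{Change of type}

\begin{prop}\label{switch}
Let $x$ have type $C$ or $D$, with at least one point outside column $0$. Suppose column $0$ is full in row $0$ and in every nonempty row. Let $x'$ be a label of the other type whose points are those outside column $0$. There is an equivalence $\caB(x)\simeq\caB(x')$ which acts on tables by deleting column $0$.
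\end{prop}

\begin{proof}
Put $k=n-c_0$ and $\caD=\caC(\Sigma)$. Let $\caD'$ be the part with $\mu\geq0$ of the category of the system of $x'$. The simple modules of $\caD$ and $\caD'$ are indexed by the same set $\Lambda$ of $k$-tuples. Choose $p\geq k$ such that all nonempty rows are inner, and put $\nu^0=(p,\dots,p-k+1)$. Lemma \ref{span}(i) gives a finite set $\Theta$ of words such that the $\theta M(\nu^0)$ are nonzero, lie in $\caD'$ and span its Grothendieck group. Let $m_\theta(\nu)$ be their standard multiplicities. The lengths of these words have the same parity, since each letter changes $\sum|\nu_l|$ by one.

\emph{Step 1: a sequence of algebras.} Let $U$ be an orthogonal space of large dimension $t$. Put $V=\bbC^{2k}\oplus U$ and $\frg_t=\frso(V)$. Take the parabolic subalgebra $\frp_t$ with Levi factor $\bigoplus_{i>0}\frgl_{c_i}\oplus\frso(U)$. Let $S$ be the trivial $\frso(U)$-module if $x$ has type $D$, and a simple spin module if $x$ has type $C$. Its $\rho$-shifted highest weight is, respectively,
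\[
\sigma_t=(\tfrac t2-1,\tfrac t2-2,\dots)\qquad\mbox{or}\qquad\sigma_t=(\tfrac{t-1}2,\tfrac{t-3}2,\dots).
\]
Write $M_t(\nu)=M(\nu\mid\sigma_t)$, and define words by the eigenvalues of $\xi$. The constituents of $S\otimes U$ contribute the eigenvalue $\frac{t-1}2$ in the first case, and $\frac t2$ and $0$ in the second. None of these is used by a word. So $\theta M_t(\nu^0)$ has standard factors $M_t(\nu)$ with multiplicities $m_\theta(\nu)$. It is projective, as in Lemma \ref{span}. Put $H_t=H(M_t(\nu^0))$.

For one parity of $t$, the entries of $\sigma_t$ are integers. Then $\frg_t$ has type $D$ if $x$ has type $D$, and type $B$ if $x$ has type $C$. The weights $(\nu\mid\sigma_t)$ arise from those of $\caD$ by inserting frozen rows with one point, in column $0$. By (F2) and Lemma \ref{delete}, their category is equivalent to $\caD$.

For the other parity, the entries lie in $\frac12+\bbZ$. The integral root system is then the product of the root system of $\frso(U)$, which lies in the Levi factor, and a system on the first $k$ coordinates. The latter is $B_k$ if $x$ has type $D$, and $D_k$ if $x$ has type $C$. By (F2), the category is equivalent to $\caD'$.

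These equivalences respect $\nu$. Thus $H_t\simeq H$ for one parity and $H_t\simeq H'$ for the other. Here $H$ and $H'$ are the marked endomorphism algebras of the projective generators of $\caD$ and $\caD'$ whose summands have multiplicities $m_\theta(\nu)$.

\emph{Step 2: dependence on $t$.} We show that for large $t$, of either parity, the $H_t$ belong to a single rational family.

Let $a+b$ be even and $t>2(a+b)$. The space $\Hom_{\frso(U)}(U^{\otimes a}\otimes S,U^{\otimes b}\otimes S)$ has a basis indexed by matchings of the $a+b$ factors. If $S$ is trivial, these are perfect matchings. If $S$ is a spin module, they are partial matchings; the unmatched factors are antisymmetrized and act on $S$ through the even Clifford algebra. This follows from the fundamental theorems of orthogonal invariant theory. Indeed, in the spin case the constituents of $\End S$ which occur in $U^{\otimes(a+b)}$ are the $\bigwedge^rU$ with $r\leq a+b$ even, and each has multiplicity one in $\End S$. Composition and tensoring with $U$ are computed from the Clifford relation and the value $t$ of a closed loop. Their structure constants thus lie in $\bbC[t]$ and do not depend on the parity of $t$.

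Put $N_d=M_t(\nu^0)\otimes V^{\otimes d}$. Consider its weight spaces for the Cartan subalgebra of $\frso_{2k}$, with weights measured from the highest weight of $M_t(\nu^0)$. We have
\[
\frg_t=\textstyle\bigwedge^2\bbC^{2k}\oplus(\bbC^{2k}\otimes U)\oplus\bigwedge^2U.
\]
By the PBW theorem, each weight space is a finite sum of summands of modules $U^{\otimes a}\otimes S$. They are cut out by idempotents of symmetric group algebras, independently of $t$. The parity of $a$ is determined by the weight and the parity of $d$. The algebras $\frgl_{c_i}$ act on the top of $M_t(\nu^0)$ by matrices affine in $t$. So PBW straightening expresses the action of $\frg_t$ between weight spaces by $\bbC[t]$-combinations of matchings. The same is then true of the commuting operators $\xi_1,\dots,\xi_d$ on $N_d$ given by $\xi$ at the successive factors $V$.

By the tensor identity, $N_d$ is induced from the finite dimensional $\frp_t$-module $(\mbox{top of }M_t(\nu^0))\otimes V^{\otimes d}$. A homomorphism $g:N_d\to N_{d'}$ is a $\frp_t$-homomorphism from this module, and involves only finitely many weight spaces. Let $\theta,\theta'\in\Theta$ have letters $a_1,\dots,a_d$ and $a'_1,\dots,a'_{d'}$. Then $g$ belongs to $\Hom(\theta M_t(\nu^0),\theta'M_t(\nu^0))$ exactly when
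\[
g(\xi_l-a_l)^q=0\quad\mbox{and}\quad(\xi_l-a'_l)^qg=0\quad\mbox{for all}\ l.
\]
The exponent $q$ can be fixed, as $\dim\End N_d$ is bounded independently of $t$. Since $d\equiv d'\pmod 2$, we can write $g$ in terms of matchings. So this $\Hom$ space is the solution space of a finite linear system over $\bbC[t]$, and composition is given by polynomial formulas. A basis of solutions over $\bbC(t)$ specializes to a basis for all but finitely many $t$. This gives the rational family.

By Lemma \ref{rigid}(1), $H\simeq H'$, and so $\caD\simeq\caD'$. The equivalence matches the projectives indexed by $\Theta$. Their classes span, so it matches the standard modules with the same $\nu$.
\end{proof}

\begin{prop}\label{oneside}
Suppose that there is at least one component, and that a side $Y$ of a cut contains all components. Then $\caB(x)\approx\caB(x_Y)$.
\end{prop}

\begin{proof}
By \S\ref{koszul} we may assume $Y=Y^+$. Delete the ordinary lines outside $Y$ by Lemma \ref{delete}. If column $0$ is in $Y$, or the type is $A$, what remains is $x_Y$. Otherwise column $0$ is full in every row of $Y$. Proposition \ref{switch} then applies, unless the type is $D$, row $0$ is outside $Y$ and the corner is empty.

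In that case row $0$ is empty. Renumber so that row $1$ is empty, and insert there a frozen row with one point, in column $0$. Now $\lambda_n=\pm1$ and all other absolute values exceed $1$. Replacing $\lambda_n$ by $0$ does not change the stabilizer of the dominant weight, so it gives an equivalence by (F2). Then Proposition \ref{switch} applies, and we undo the renumbering.
\end{proof}

\section{Factorization of blocks}

The aim of this section is the following result, from which the Main Theorem follows by induction.

\begin{theorem}\label{cutthm}
If both sides of a cut contain a component, then
\[
\caB(x)\approx\caB(x_{Y^-})\boxtimes\caB(x_{Y^+}).
\]
\end{theorem}

\subsection{A normal form}
By \S\ref{koszul}, we may assume that the axes are not both in $Y^+$. There remain two cases, in which we rename the sides as follows.
\begin{itemize}
\item[(i)] The type is $A$, or row $0$ is in $Y^-$. Put $(Y_1,Y_2)=(Y^+,Y^-)$.
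\item[(ii)] Row $0$ is in $Y^+$ and column $0$ is in $Y^-$. Put $(Y_1,Y_2)=(Y^-,Y^+)$.
\end{itemize}
Take $p$ at least the number of points of $x$. By Lemma \ref{renumber}, we may assume that the nonempty rows of $Y_2$ are inner and those of $Y_1$ are outer. In case (ii), replace each empty inner row by a frozen row, full in the columns of $Y^-$. Then all inner rows can be counted in $Y_2$, in both cases. We may also assume that the nonempty ordinary columns of $Y_1$ have index at most $h$, those of $Y_2$ have index greater than $h$, and $\mu\geq0$. These changes only renumber the lines of $x_{Y^\pm}$, preserving their order.

Let $\Lambda$ be the set of weights $\lambda\in\Lambda_I^+$ of labels $(\mu,\lambda)$ with the same \emph{outer} row sums as $x$. By \eqref{cuteq}, our partition is a cut for all of them. Hence a weight in $\Lambda$ is given by two independent pieces of data:
\begin{itemize}
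\item the list $u$ of its outer coordinates in the columns $i\leq h$;
\item the list $\nu$ of its inner coordinates in the columns $i>h$ and in column $0$.
\end{itemize}
All other coordinates are constant. If the type is $D$ and column $0$ has an inner coordinate, we modify $\nu$ by multiplying its last entry by the product of the signs of $u$. Write $\lambda=(u,\nu)$.

The list $\nu$ runs through the set $\Lambda_p$ for a Lie algebra $\frg_2$ of the type of $\frg$. Denote its standard modules by $M_2(\nu)$. The corresponding case of Lemma \ref{span} applies and gives $\nu^0$. A word cannot change $u$, and it acts on $\nu$ as it does for $\frg_2$. So for every $u$,
\begin{equation}\label{mult}
[\theta M(u,\nu^0)]=\sum_\nu m_\theta(\nu)[M(u,\nu)],\quad\mbox{where}\quad[\theta M_2(\nu^0)]=\sum_\nu m_\theta(\nu)[M_2(\nu)].
\end{equation}

Use \S\ref{indsec}, writing $\frg_1$ for $\frg'$. There are an $\fra$-module $F$, independent of $u$, and standard $\frg_1$-modules $M_1(u)$ with $M(u,\nu^0)=\Ind M_1(u)$. The $M_1(u)$ are all the standard modules of a direct summand $\caC_1$ of the parabolic category of $\frg_1$. Indeed, any standard module with the same infinitesimal character induces to a weight $(u',\nu)\in\Lambda$, where $\nu$ agrees with $\nu^0$ up to the last sign, and our modification fixes that sign. Moreover, $(u,\nu^0)$ maximizes $z$ among the weights with its row sums. So Lemma \ref{ind}(3) applies.

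Let $\caC$ be the part of $\caC(\Sigma)$ belonging to $\mu$. Its weights are the $(u,\nu)$ for which $\nu$ has certain row sums. Let $\caC_2$ be the category for $\frg_2$ with these weights $\nu$. We shall construct an equivalence
\begin{equation}\label{goal}
\caC_1\boxtimes\caC_2\simeq\caC,\qquad M_1(u)\boxtimes M_2(\nu)\mapsto M(u,\nu).
\end{equation}
This implies Theorem \ref{cutthm}. For a label of $\caC_s$, all nonempty ordinary columns lie in $Y_s$. So all its components do too, by Lemma \ref{cuts}(3), and Proposition \ref{oneside} reduces it to its part inside $Y_s$.

Choose a finite set $\Theta$ of words such that the $\theta M_2(\nu^0)$ are nonzero, lie in $\caC_2$ and span its Grothendieck group. Put $H_0=H(M_2(\nu^0))$.

\subsection{A family over the center}
Let $R$ be the power series ring with a variable $t_i$ for each nonempty column $i$ with $1\leq i\leq h$. Let $\tau$ add $t_i$ to the coordinates in column $i$. Fix a block $\caB$ of $\caC_1$. Let $P$ be the lift to $R$ of a projective generator of $\caB$, and put $A=\End P$. The modules $\theta\Ind P$ are projective, and $A$ acts on them by functoriality.

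\begin{lemma}\label{key}
As an $A$-bimodule, $H(\Ind P)$ is a finite direct sum of copies of $A$.
\end{lemma}

\begin{proof}
By adjunction and Lemma \ref{ind}(3), it suffices to consider
\begin{equation}\label{keyeq}
\Hom(\Ind P,\theta\Ind P)=\Hom_\frm(F\otimes P,(\theta\Ind P)_F)
\end{equation}
for a word $\theta$ which preserves the row sums.

For any word $\theta$, let $\overline\theta$ be the corresponding functor for $\frm$. Each of its letters tensors with $V$ and projects to the infinitesimal characters of $\frm$ with the new row sums. Let $\frv^-$ be opposite to $\frv$. We claim that there is an $A$-linear isomorphism of $(\frm\oplus\frv^-)$-modules
\begin{equation}\label{free}
\theta\Ind P\simeq\caU(\frv^-)\otimes\overline\theta(F\otimes P).
\end{equation}
This is clear for the empty word. If it holds for $\theta$, the tensor identity gives
\[
(\theta\Ind P)\otimes V\simeq\caU(\frv^-)\otimes\big(\overline\theta(F\otimes P)\otimes V\big).
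\]
The module $N=\theta_a\theta\Ind P$ is an $A$-stable summand of it. So $N\to N/\frv^-N$ has a section commuting with $\frm$ and $A$. Also $N$ is a projective $\caU(\frv^-)$-module, graded by $z$ and bounded above. By the graded Nakayama lemma, the section induces an isomorphism $\caU(\frv^-)\otimes N/\frv^-N\simeq N$. The center of $\caU(\frg)$ acts on $\frv^-$-coinvariants through the Harish-Chandra map to the center of $\caU(\frm)$. Thus $N/\frv^-N=\overline{\theta}_a\overline\theta(F\otimes P)$, which proves \eqref{free}.

As an $\frm$-module, $V$ is the sum of an $\fra$-module and the corresponding module $V_1$ for $\frg_1$. Hence $\overline\theta(F\otimes P)$ is a direct sum of modules $F'\otimes GP$. Here $F'$ is a finite dimensional simple $\fra$-module. The functor $G$ is a composite of steps, each of which tensors with $V_1$ and projects to one infinitesimal character, moving one unit between adjacent inner rows. At every stage, the weights of the standard factors of a nonzero term lie in $\Lambda$.

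If the type is $A$ or column $0$ is in $Y_1$, the inner coordinates in the columns $i\leq h$ are constant on $\Lambda$. No step is then possible, and $G$ is the identity. Otherwise we are in case (i), and all inner coordinates for $\frg_1$ lie in column $0$. Their absolute values are distinct, and nonzero in type $C$. So each step changes the dominant weight by some $\pm e_l$ without changing its stabilizer. It is therefore a translation functor as in (F3).

By \eqref{free}, the space \eqref{keyeq} is the sum of the spaces $\Hom(P,GP)$ over the terms with $F'\simeq F$. Such a term contributes only if $G$ returns to the infinitesimal character of $P$. Then (F3) gives a natural isomorphism $G\simeq\operatorname{id}$ on the quotients of $P$ by the powers of the maximal ideal of $R$. Passing to the limit in each weight space, we get an $A$-linear isomorphism $GP\simeq P$.
\end{proof}

Let $Z$ be the center of $A$ and $H$ the centralizer of $A$ in $H(\Ind P)$. It contains the idempotents $e_\theta$. By Lemma \ref{key}, $H$ is free over $Z$, and multiplication is an isomorphism of algebras
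\begin{equation}\label{overZ}
A\otimes_ZH\simeq H(\Ind P).
\end{equation}

\begin{lemma}\label{trivial}
There is an isomorphism of marked $Z$-algebras $H\simeq Z\otimes_\bbC H_0$.
\end{lemma}

\begin{proof}
The ring $Z$ is finite over $R$. It has no nontrivial idempotent, since $\caB$ is a block. So it is complete and local, with residue field $\bbC$. Let $\bbK$ be an algebraic closure of the fraction field of $R$; as a field it is isomorphic to $\bbC$. Over $\bbK$, the integral roots of the shifted weights of $\frg_1$ are just those of its Levi subalgebra. So the $M_1(u)_\bbK$ are simple and projective, and $A\otimes_R\bbK$ is semisimple. The action of $Z$ on these modules gives maps $\chi_u:Z\to\bbK$ with zero common kernel.

Let $e\in A\otimes_R\bbK$ be an idempotent with image $M_1(u)_\bbK$. Then $e(A\otimes_R\bbK)e=\bbK$. Extending scalars in \eqref{overZ} and multiplying by $e$ on both sides, we obtain the first of the isomorphisms
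\begin{equation}\label{fibers}
H\otimes_{\chi_u}\bbK\simeq H(M(u,\nu^0)_\bbK),\qquad H\otimes_Z\bbC\simeq H(M(u_0,\nu^0)).
\end{equation}
Here words over $\bbK$ are defined by base change from $R$. The second isomorphism is obtained in the same way, choosing $u_0$ so that $M_1(u_0)$ is projective in $\caB$. The right sides are endomorphism algebras of projective modules with the standard multiplicities \eqref{mult}.

Fix $u$. Erasing the columns $1,\dots,h$ from $(u,\nu)$ leaves a weight $\nu^u$ for a Lie algebra $\frg_3$ of the type of $\frg$. For these weights $Y_1$ has no nonempty ordinary column, so the outer rows are frozen. Deleting them by Lemma \ref{delete}, and applying $\vf$ if necessary, gives an equivalence taking $M(\nu^u)$ to $M_2(\nu)$ for all weights $\nu$ of $\caC_2$. Hence, by (F1), any projective $\frg_3$-modules with classes $\sum_\nu m_\theta(\nu)[M(\nu^u)]$ have marked endomorphism algebra $H_0$.

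Both algebras in \eqref{fibers} are of this form. Over $\bbK$, the integral roots of $(u,\nu)+\tau$ are those of $\frg_3$ and those of the Levi factors $\frgl_{c_i}$, $1\leq i\leq h$. So (F2) gives an equivalence taking $M(u,\nu)_\bbK$ to $M(\nu^u)\otimes_\bbC\bbK$, and the first algebra is $H_0\otimes_\bbC\bbK$.

Over $\bbC$, use Lemma \ref{renumber} to move the columns $1,\dots,h$ above the other nonempty columns. The modules $M(u_0,\nu)$ then become induced from the $M(\nu^{u_0})$, tensored with one fixed finite dimensional module. By Lemma \ref{ind}(1) and (2), the second algebra is $H_0$. Now apply Lemma \ref{rigid}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutthm}]
By \eqref{overZ} and Lemma \ref{trivial}, $H(\Ind P)\simeq A\otimes_\bbC H_0$, compatibly with $A$ and with the $e_\theta$. Reduce modulo the maximal ideal of $R$ and sum over the blocks $\caB$. By \eqref{mult}, projectives coming from different blocks have no common standard factor. So there are no maps between them, by BGG reciprocity. For a projective generator $Q$ of $\caC_1$ we obtain
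\[
\End\Big(\bigoplus_{\theta\in\Theta}\theta\Ind Q\Big)\simeq\End(Q)\otimes H_0.
\]
Consider the isomorphism $[M_1(u)]\otimes[M_2(\nu)]\mapsto[M(u,\nu)]$ of Grothendieck groups. For each summand $Q'$ of $Q$, it takes $[Q']\otimes[\theta M_2(\nu^0)]$ to $[\theta\Ind Q']$. These classes span. Hence $\bigoplus\theta\Ind Q$ is a projective generator of $\caC$, and the resulting equivalence induces this isomorphism. This proves \eqref{goal}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $x$ be a label with components $X_1,\dots,X_k$.
\begin{itemize}
\item[(1)] Each $\caO(x_{X_s})$ is indecomposable.
\item[(2)] There is an equivalence
\[
\caB(x)\simeq\caO(x_{X_1})\boxtimes\dots\boxtimes\caO(x_{X_k}).
\]
It takes $L(y)$ to $\boxtimes_sL(y_s)$ and $M(y)$ to $\boxtimes_sM(y_s)$, where $T(y_s)$ is the part of $T(y)$ inside $X_s$.
\end{itemize}
\end{theorem}

\begin{proof}
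Part (1) is Proposition \ref{reduced}. For (2), by (1) and (F1) it suffices to prove $\caB(x)\approx\boxtimes_s\caB(x_{X_s})$.

If $k=0$, the system has only one table. Then $\langle\cdot,\mu\rangle$ is constant on the highest weights, so $\caO(x)$ is semisimple. If $k=1$, apply Proposition \ref{oneside} twice. First take for $Y^+$ the lines reachable from $X_1$, together with the empty ordinary columns. Then, in $x_{Y^+}$, take for $Y^-$ the union of $X_1$ and the empty rows. By \eqref{trans} the result is $x_{X_1}$. If $k\geq2$, some cut separates two components. Apply Theorem \ref{cutthm}, induction and \eqref{trans}.
\end{proof}

\begin{remark}\label{compare}
A separable pair $(S,\overline S)$ in the sense of \cite{X} gives a cut, with $S$ the columns of $Y^-$ and $\overline S$ the rows of $Y^+$. The axes are there required to lie on the same side in types $B$ and $C$, and on opposite sides in type $D$. The two factors in \cite[\S7]{X} are obtained by keeping the ordinary lines of one side together with the axes. Between them they have the same labels $x_X$ as $x$, with the same types. So Theorem \ref{main} shows that each block is equivalent to the Deligne product of the blocks matched with it in \cite{X}. We impose no condition on the axes, which accounts for Example \ref{ex1}.
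\end{remark}

\section{Number of blocks and other consequences}

\subsection{Number of blocks}
Call a component $X$ \emph{split} if it contains no axis and $x_X$ has type $D$. In that case let $\epsilon_X(T)$ be the sign of $\prod ij$, taken over the points $(i,j)$ of $T$ inside $X$.

\begin{theorem}\label{count}
Two tables of a system satisfy $T\sim T'$ if and only if $\epsilon_X(T)=\epsilon_X(T')$ for every split component $X$. If there are $s$ split components, then $\caO(x)$ has $2^s$ blocks, with two exceptions in type $D$:
\begin{itemize}
\item[(1)] if both axes are empty, it has $2^{\max(s-1,0)}$ blocks;
\item[(2)] if neither axis is empty and no table has a full corner, it has $2^{s+1}$ blocks.
\end{itemize}
\end{theorem}

\begin{proof}
If $X$ is not split, every table of the system of $x_X$ occurs in $\caO(x_X)$. If $X$ is split, exactly those with the given sign occur. Both signs are possible, since some table has an odd cell inside $X$: if ours has none, apply Lemma \ref{cycle} to a cycle in $X$. Theorem \ref{main} and Lemma \ref{cuts}(2) now give the first assertion, and show that there are $2^s$ classes of tables.

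In types $A$ and $C$, and in type $D$ with exactly one empty axis, the labels of $\caO(x)$ correspond bijectively to the tables. In case (1) all components are split, and the labels of $\caO(x)$ correspond to the tables with a given value of $\prod_X\epsilon_X$.

Finally, let the type be $D$ with neither axis empty. All labels belong to $\caO(x)$, and each class of tables corresponds to a pair of blocks $\caB$, $\vf\caB$. If some table has a full corner, so does some table in each class, because the corner is inside no split component. Then $\caB=\vf\caB$. Otherwise no component contains both axes, by Lemma \ref{cuts}(4). The simple modules of each $\caO(x_X)$, and hence those of $\caB$, are then determined by their tables. Every table has two labels, so $\caB\neq\vf\caB$.
\end{proof}

\subsection{Arbitrary weights and multiplicities}

\begin{cor}\label{whole}
Let $\frg$ be a reductive Lie algebra whose simple ideals are classical. Every block of $\caO^\frp$, integral or not, is equivalent to an entire category $\caO^\frq_\eta$, with $\eta$ integral, for another such Lie algebra.
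\end{cor}

\begin{proof}
An integral root system of $\frg$ is a product of classical ones, so (F2) reduces us to integral weights. Category $\caO$ for a direct sum of Lie algebras is the Deligne product of those for the summands \cite[Proposition 4.1.3]{C}, and this restricts to $\caO^\frp$. Apply Theorem \ref{main} to each simple ideal and take the direct sum of all the resulting Lie algebras.
\end{proof}

Put $p_{y,y'}(q)=\sum_d\dim\Ext^d_{\caO^\frp}(M(y),L(y'))\,q^d$. These are parabolic Kazhdan--Lusztig polynomials \cite{G}. Theorem \ref{main} and the K\"unneth formula give the following identities, whose two sides may involve Weyl groups of different types.

\begin{cor}
For labels $y,y'$ in $\caB(x)$, with the notation of Theorem \ref{main},
\[
p_{y,y'}(q)=\prod_{s=1}^kp_{y_s,y'_s}(q)\qquad\mbox{and}\qquad[M(y):L(y')]=\prod_{s=1}^k[M(y_s):L(y'_s)].
\]
\end{cor}

\end{document}
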